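\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\subjclass[2020]{32V05, 32V40, 17B70}
\keywords{Totally nondegenerate CR manifold; Beloshapka conjecture; Tanaka prolongation}

\begin{document}

\begin{abstract}
The Tanaka symbol $\gm = \gm^{-\mu} + \ldots + \gm^{-1}$ of a CR manifold is {\it totally nondegenerate} when its brackets of length less than $\mu$ obey only the relations forced by the integrability of the CR structure. Sabzevari and Spiro and, independently, Gregorovi\v c proved that for $\mu \geq 4$ the Tanaka prolongation of such a symbol vanishes in positive degrees, as Beloshapka had conjectured. We give a short proof, whose only external ingredient is the Poincar\'e--Birkhoff--Witt theorem. It reduces the problem, for all depths and CR dimensions at once, to three applications of the Leibniz rule. The same argument yields Gregorovi\v c's stronger version of the theorem.
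\end{abstract}

\title[Rigidity of totally nondegenerate CR manifolds]{A short proof of the rigidity of \\ totally nondegenerate CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A {\it CR structure} on a real manifold $M$ is an involutive complex distribution $\cD^{10} \subset T^\bC M$ that meets its conjugate only in zero. Suppose that the brackets of length at most $k$ between sections of $\cD^{10} + \ol{\cD^{10}}$ span a distribution of constant rank for every $k$, and that they first span $T^\bC M$ for $k = \mu$. The structure is {\it totally nondegenerate of depth $\mu$} if these ranks are as large as the CR dimension permits for all $k < \mu$. This class and its homogeneous {\it model surfaces} were introduced by Beloshapka \cite{Be}.

\smallskip
Tanaka's theory \cite{Ta} attaches to each point of $M$ a graded Lie algebra $\gm = \gm^{-\mu} + \ldots + \gm^{-1}$ with a complex structure $J$ on $\gm^{-1}$, the {\it symbol}. When the symbol is the same at all points, the CR automorphisms of $M$ are controlled by its {\it prolongation} $\gm + \fg^0 + \fg^1 + \ldots$. Our purpose is to give a short proof of the following fact (Theorem \ref{main}): {\it the prolongation of a totally nondegenerate symbol of depth $\mu \geq 4$ reduces to $\gm + \fg^0$.}

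\smallskip
Beloshapka conjectured this for all $\mu \geq 3$ (see \cite{SS, Gr} for the history). The case $\mu = 3$, which we do not treat, is due to Gammel' and Kossovski\u\i\ \cite{GK}. After several partial results (see e.g.\ \cite{Sa}), the theorem for $\mu \geq 4$ was obtained by Sabzevari and Spiro \cite{SS} and by Gregorovi\v c \cite{Gr}. The proof in \cite{SS} constructs Hall bases adapted to the CR relations and then determines, case by case, the eigenvalues and Jordan forms of the operators defined by an element of $\fg^1$. The proof in \cite{Gr} covers a larger class of symbols, and relies on the classification of the standard models with simple symmetry algebra. More recently, Kruglikov has given proofs of rigidity through the Levi decomposition in CR dimension one \cite{Kr1} and, apart from parabolic exceptions, when $\fg^0$ is irreducible on $\gm^{-1}$ \cite{Kr2}. No such assumption is made here.

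\smallskip
Our starting point is taken from \cite{SS}: if $L \in \fg^1$ is applied twice to a bracket of length $\mu + 1$, which is zero, one gets a relation of length $\mu - 1$, where terms of different multidegrees can be separated. What we add is the following. We lift $L$ to the universal CR algebra of infinite depth, where it splits as $D + \ol D$, with $D$ vanishing on the antiholomorphic generators. Thus $D$ commutes with the adjoint action of these generators. Since this action is injective on all mixed brackets, the relation $D^2 = 0$ descends from length $\mu + 1$ to the shorter lengths. From then on the depth plays no role, and brackets of length at most five suffice to show that $L = 0$. No basis of the Lie algebra, eigenvalue analysis or structure theory is needed.

\smallskip
Some other ingredients have precedents, although we prove them here. The relations \eqref{deltas} are an operator form of \cite[Lemma 5.1]{SS}, which is in turn modelled on a lemma of Warhurst \cite{Wa}, and the final polarisation also occurs in \cite{SS}. Lemma \ref{inj} is an elementary instance of the description of centralisers in partially commutative Lie algebras \cite{Po}.

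\medskip
In \S 2 and \S 3 we fix the definitions and state the theorem. In \S 4 we prove the injectivity property mentioned above, and in \S 5 the theorem. The last section, which is not needed for the main result, extends the argument to the class of symbols of \cite{Gr}.

\section{Preliminaries}

\subsection{Fundamental CR algebras and their prolongations}
A {\it fundamental CR algebra of depth $\mu$} is a pair $(\gm, J)$, where $\gm = \gm^{-\mu} + \ldots + \gm^{-1}$ is a finite-dimensional real graded Lie algebra generated by $\gm^{-1}$, with $\gm^{-\mu} \neq 0$, and $J$ is a complex structure on $\gm^{-1}$ such that $[JX, JY] = [X, Y]$. Let $\fg^0$ be the Lie algebra of the degree preserving derivations of $\gm$ that commute with $J$ on $\gm^{-1}$, and form the semidirect sum $\gm + \fg^0$.

For $\ell \geq 1$, the space $\fg^\ell$ of the {\it prolongation} consists of the linear maps $L: \gm \to \gm + \fg^0 + \ldots + \fg^{\ell - 1}$ that raise degrees by $\ell$ and satisfy the Leibniz rule
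\begin{equation} \label{leibniz}
L[X, Y] = [LX, Y] + [X, LY] \qquad \text{for all } X, Y \in \gm\ .
\end{equation}
Here $[Z, Y] = -[Y, Z] = Z(Y)$ when $Z$ has non-negative degree. By \eqref{leibniz}, an element of $\fg^\ell$ is determined by its restriction $\gm^{-1} \to \fg^{\ell - 1}$. Hence $\fg^1 = 0$ implies $\fg^\ell = 0$ for all $\ell \geq 1$.

A bracket generating CR manifold is {\it regular of type $(\gm, J)$} if its symbol is everywhere defined and isomorphic to $(\gm, J)$. Its geometry is said to be {\it of order $0$} if $\fg^1 = 0$.

\subsection{Complexifications}
Write $(\gm^{-1})^\bC = \gm^{10} \oplus \gm^{01}$ for the decomposition into the $(\pm i)$-eigenspaces of $J$. The condition on $J$ is equivalent to
\begin{equation} \label{relations}
[\gm^{10}, \gm^{10}] = 0\ , \qquad [\gm^{01}, \gm^{01}] = 0\ .
\end{equation}
We regard $\gh := (\fg^0)^\bC$ as a Lie algebra of derivations of $\gm^\bC$. Its elements preserve both $\gm^{10}$ and $\gm^{01}$, and are determined by their action on these two spaces. Each $L \in \fg^1$ is extended to a $\bC$-linear map $L: \gm^\bC \to \gm^\bC + \gh$, which satisfies \eqref{leibniz} and commutes with conjugation.

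\section{Totally nondegenerate CR manifolds}

\subsection{The universal CR algebra}
Given $(\gm, J)$, let $\gU$ be the complex Lie algebra generated by the vector space $\gm^{10} \oplus \gm^{01}$, subject only to the relations \eqref{relations}. We do not truncate it at any depth. It is bigraded by the subspaces $\gU_{p,q}$ spanned by the brackets with $p$ entries in $\gm^{10}$ and $q$ entries in $\gm^{01}$, and we set $\gU^{-k} := \bigoplus_{p + q = k} \gU_{p,q}$. Note that
$$\gU_{1,0} = \gm^{10}\ , \qquad \gU_{0,1} = \gm^{01}\ , \qquad \gU_{0,q} = 0 \quad \text{for } q \geq 2\ .$$
By convention, $\gU_{p,q} = 0$ if $p$ or $q$ is negative. The identity map on the generators extends to a surjective graded homomorphism
$$\pi: \gU \longrightarrow \gm^\bC\ ,$$
which vanishes on $\gU^{-(\mu + 1)}$.

\begin{definition}
A fundamental CR algebra of depth $\mu \geq 3$ is {\it totally nondegenerate} if $\pi$ is injective on $\gU^{-k}$ for all $k \leq \mu - 1$. A regular CR manifold is {\it totally nondegenerate} if its type is.
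\end{definition}

This is the definition of \cite[\S 3.2]{SS}, where the quotient of $\gU$ by $\bigoplus_{k > \mu} \gU^{-k}$ is denoted by $\gU_J$.

\subsection{Statement of the main result}

\begin{theo}[\cite{SS, Gr}] \label{main}
If $(\gm, J)$ is totally nondegenerate of depth $\mu \geq 4$, then $\fg^1 = 0$. Hence its prolongation is $\gm + \fg^0$, and every totally nondegenerate CR manifold of depth $\mu \geq 4$ has a geometry of order $0$.
\end{theo}

For the geometric consequences, such as the determination of infinitesimal CR automorphisms by their first order jets at a point, we refer to \cite[\S\S 2--3]{SS}.

\section{Centralisers in the universal CR algebra}

The next lemma is all that we need to know about the structure of $\gU$.

\begin{lem} \label{inj}
If $0 \neq \ol F \in \gm^{01}$, then $\ad_{\ol F}$ is injective on each $\gU_{p,q}$ with $p \geq 1$. If $0 \neq E \in \gm^{10}$, then $\ad_E$ is injective on each $\gU_{p,q}$ with $q \geq 1$. The same is therefore true of the powers of these operators.
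\end{lem}

\begin{proof}
By symmetry, it suffices to consider $\ad_{\ol F}$. Choose a basis $(E_i)$ of $\gm^{10}$ and a basis $(\ol F_j)$ of $\gm^{01}$ containing $\ol F$. By the Poincar\'e--Birkhoff--Witt theorem, $\gU$ embeds in its enveloping algebra. This is the associative algebra generated by the $E_i$ and the $\ol F_j$, with the relations $E_i E_j = E_j E_i$ and $\ol F_i \ol F_j = \ol F_j \ol F_i$. The words in these letters, taken up to such exchanges, are a basis for it.

A non-zero $X \in \gU_{p,q}$ with $p \geq 1$ is a combination of words that contain a letter from $\gm^{10}$. Call {\it height} of such a word the number of letters preceding its first letter from $\gm^{10}$, and let $h$ be the largest height occurring in $X$. Right multiplication by $\ol F$ preserves heights. Left multiplication by $\ol F$ raises them by one and keeps distinct words distinct. So $\ol F X$ contains a word of height $h + 1$ while $X \ol F$ does not, and $[\ol F, X] \neq 0$.
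\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Lifting and splitting an element $L \in \fg^1$} \label{lifting}
In this subsection $(\gm, J)$ is any fundamental CR algebra. Since $\gh$ preserves $\gm^{10}$ and $\gm^{01}$, it acts on $\gU$ by derivations that preserve the bidegree. We form the semidirect sum $\gU + \gh$ and put $\gU_{0,0} := \gh$. Extended by the identity of $\gh$, the map $\pi$ is a homomorphism $\gU + \gh \to \gm^\bC + \gh$.

\begin{lem} \label{split}
For each $L \in \fg^1$ there are linear maps $D, \ol D: \gU \to \gU + \gh$ that satisfy the Leibniz rule and are such that
$$D = L,\ \ \ol D = 0 \ \ \text{on } \gm^{10}\ , \qquad\qquad D = 0,\ \ \ol D = L \ \ \text{on } \gm^{01}\ .$$
They have bidegrees $(-1, 0)$ and $(0, -1)$ respectively, and $\pi \circ (D + \ol D) = L \circ \pi$.
\end{lem}

\begin{proof}
Consider the Lie algebra $(\gU + \gh) \otimes \bC[\ve]$, where $\ve^2 = 0$. For $E, E' \in \gm^{10}$, the rule \eqref{leibniz} applied to $[E, E'] = 0$ gives
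$$[E + \ve LE, E' + \ve LE'] = \ve \left( [LE, E'] + [E, LE'] \right) = 0\ .$$
So the assignment $E \mapsto E + \ve LE$ on $\gm^{10}$, $\ol F \mapsto \ol F$ on $\gm^{01}$ respects \eqref{relations}, and extends to a homomorphism $X \mapsto X + \ve DX$ defined on $\gU$. The homomorphism property is the Leibniz rule for $D$. The map $\ol D$ is obtained in the same way. The last two claims hold on the generators, and the Leibniz rule carries them over to all brackets.
\end{proof}

The subspace $\gk := \bigoplus_{q \geq 1} \gU_{p,q}$ is an ideal of $\gU + \gh$ and is preserved by $D$. For operators on $\gk$, the Leibniz rule reads
\begin{equation} \label{comm}
[D, \ad_X] = \ad_{DX} \qquad \text{for all } X \in \gU\ .
\end{equation}
In particular, {\it $D$ commutes with $\ad_{\ol F}$ for every $\ol F \in \gm^{01}$}.

\subsection{A basic property of the map $D$}
For the rest of this section, $(\gm, J)$ is totally nondegenerate of depth $\mu \geq 4$ and $L \in \fg^1$ is fixed.

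\begin{prop} \label{square}
If $X \in \gU_{p,q}$ with $q \geq 1$ and $p + q \leq \mu + 1$, then $D^2 X = 0$.
\end{prop}

\begin{proof}
Assume first that $p + q = \mu + 1$. By Lemma \ref{split}, $\pi((D + \ol D)^2 X) = L^2 \pi(X) = 0$. Since $\pi$ is injective on $\gU^{-(\mu - 1)}$, this means that
$$D^2 X + (D \ol D + \ol D D) X + \ol D{}^2 X = 0\ .$$
The three terms have distinct bidegrees, so $D^2 X = 0$.

Now let $s := \mu + 1 - p - q \geq 0$ be arbitrary, and pick $0 \neq \ol F \in \gm^{01}$. By the case just treated,
$$(\ad_{\ol F})^s D^2 X = D^2 (\ad_{\ol F})^s X = 0\ .$$
If $p \geq 3$, Lemma \ref{inj} gives $D^2 X = 0$. If $p \leq 2$, then $D^2 X$ lies in $\gU_{p-2, q}$, which is zero unless $(p, q) = (2, 1)$.

Finally, let $X \in \gU_{2,1}$, so that $DX \in \gU_{1,1}$, $D^2 X \in \gm^{01}$ and $D^3 X = 0$. The bracket $[X, DX]$ has bidegree $(3, 2)$, which is already covered because $\mu + 1 \geq 5$. Hence
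$$0 = D^2 [X, DX] = [D^2 X, DX] + 2 [DX, D^2 X] = [DX, D^2 X]\ .$$
By Lemma \ref{inj}, one of $DX$ and $D^2 X$ vanishes. In either case $D^2 X = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{conclusion}
Fix $0 \neq E \in \gm^{10}$ and $0 \neq \ol F \in \gm^{01}$, and set
$$\wh E := [LE, E] \in \gm^{10}\ , \qquad \ol G := [LE, \ol F] \in \gm^{01}\ .$$
On $\gk$, consider the operators $T := \ad_E$, $A := \ad_{LE}$ and $B := \ad_{\wh E}$. The map $\delta(S) := ST - TS$ is a derivation of the associative algebra $\operatorname{End}(\gk)$. By \eqref{comm}, the Jacobi identity and $[\wh E, E] = 0$,
\begin{equation} \label{deltas}
\delta(D) = A\ , \qquad \delta(A) = B\ , \qquad \delta(B) = 0\ .
\end{equation}

\smallskip
\noindent{\it Step 1: $\wh E = 0$.} Since $\delta^3(D) = 0$, the Leibniz rule gives $\delta^4(D^2) = \binom{4}{2} (\delta^2(D))^2 = 6 B^2$. By Proposition \ref{square}, $D^2$ annihilates $\ol F, T \ol F, \ldots, T^4 \ol F$. Therefore
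$$6 (\ad_{\wh E})^2 \ol F = \delta^4(D^2) \ol F = \sum_{j = 0}^4 (-1)^j \binom{4}{j} T^j D^2 T^{4 - j} \ol F = 0\ ,$$
and $\wh E = 0$ by Lemma \ref{inj}.

\medskip
\noindent{\it Step 2: $\ol G = 0$.} Now $B = 0$, so $A$ commutes with $T$. For $X := T \ol F$ and $Y := T^2 \ol F$, the relations $DT = TD + A$ and $D \ol F = 0$ give
\begin{equation} \label{XY}
DX = \ol G\ , \qquad DY = 2 [E, \ol G]\ .
\end{equation}
By Proposition \ref{square}, $D^2$ annihilates $X$, $Y$ and $[X, Y] \in \gU_{3,2}$. Therefore
$$0 = D^2 [X, Y] = 2 [DX, DY] = -4 (\ad_{\ol G})^2 E\ ,$$
and $\ol G = 0$ by Lemma \ref{inj}.

\medskip
\noindent{\it Step 3: $L = 0$.} The bilinear map $(E, E') \mapsto [LE, E']$ on $\gm^{10}$ is symmetric, because $L[E, E'] = 0$. By Step 1 it vanishes on the diagonal, hence everywhere. Together with Step 2, this shows that for each $E \in \gm^{10}$ the element $LE \in \gh$ acts trivially on $\gm^{10}$ and on $\gm^{01}$, so that $LE = 0$. By conjugation, $L$ vanishes on $\gm^{01}$ as well. Since these two spaces generate $\gm^\bC$, we conclude that $L = 0$. \qed

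\section{Symbols satisfying a weaker nondegeneracy condition}

Replacing $D^2$ by a higher power of $D$, we recover the more general theorem of Gregorovi\v c.

\begin{theo}[\cite{Gr}]
Let $(\gm, J)$ be a fundamental CR algebra of depth $\mu \geq 4$. Assume that $\pi$ is injective on $\gU^{-j}$ for all $j \leq K$, for some integer $K$ with $2K \geq \mu + 2$. Then $\fg^1 = 0$.
\end{theo}

\begin{proof}
Let $L \in \fg^1$, let $D$ be as in \S \ref{lifting}, and put $k := \lfloor \mu/2 \rfloor$. Then $k \geq 2$, $2k \leq \mu$ and $\mu + 1 - k \leq K$. We claim that
\begin{equation} \label{power}
D^k = 0 \quad \text{on } \gU_{p,q} \qquad \text{whenever } q \geq 1 \text{ and } p + q \leq \mu + 1\ .
\end{equation}
If $X \in \gU_{p,q}$ and $p + q = \mu + 1$, then $(D + \ol D)^k X$ lies in $\gU^{-(\mu + 1 - k)} \cap \ker \pi = 0$, and its component of bidegree $(p - k, q)$ is $D^k X$. Commuting with $\ad_{\ol F}$ as in Proposition \ref{square}, we get \eqref{power} for all $p > k$. For $p \leq k$ it is trivial unless $(p, q) = (k, 1)$. For $X \in \gU_{k,1}$, put $Y := D^{k-1} X \in \gU_{1,1}$. Then $D^2 Y = 0$ and $[X, Y] \in \gU_{k+1, 2}$, with $k + 3 \leq \mu + 1$. So
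$$0 = D^k [X, Y] = [DY, Y] + k [Y, DY] = (k - 1) [Y, DY]\ .$$
Lemma \ref{inj} gives $D^k X = DY = 0$, and \eqref{power} is proved.

We now use the notation of \S \ref{conclusion}. By \eqref{deltas}, $\delta^{2k}(D^k) = 2^{-k} (2k)!\, B^k$. By \eqref{power}, this operator annihilates $\ol F$, whence $\wh E = 0$ as in Step 1. It follows that $D T^r \ol F = r T^{r-1} A \ol F$ for all $r \geq 1$ and $\ol F \in \gm^{01}$. Thus $k!\, A^k \ol F = D^k T^k \ol F = 0$, that is, $A$ is nilpotent on $\gm^{01}$.

Suppose that $A \neq 0$ on $\gm^{01}$. Then we can choose $\ol F$ so that $\ol G = A \ol F \neq 0$ and $A \ol G = 0$. By \eqref{XY}, both $X = T \ol F$ and $Y = T^2 \ol F$ are annihilated by $D^2$. Since $(\ad_X)^{k-1} Y \in \gU_{k+1, k}$, we obtain from \eqref{power}
$$0 = D^k \left( (\ad_X)^{k-1} Y \right) = k!\, (\ad_{DX})^{k-1} DY = -2\, k!\, (\ad_{\ol G})^k E\ ,$$
contrary to Lemma \ref{inj}. Hence $A = 0$ on $\gm^{01}$, and Step 3 gives $L = 0$.
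\end{proof}

\begin{thebibliography}{Kr2}

\bibitem[Be]{Be} V.~K. Beloshapka, {\it Universal models for real submanifolds}, Math. Notes {\bf 75} (2004), 475--488.

\bibitem[GK]{GK} R.~V. Gammel' and I.~G. Kossovski\u\i, {\it The envelope of holomorphy of a model surface of the third degree and the ``rigidity'' phenomenon}, Proc. Steklov Inst. Math. {\bf 253} (2006), 22--36.

\bibitem[Gr]{Gr} J. Gregorovi\v c, {\it On the Beloshapka's rigidity conjecture for real submanifolds in complex space}, arXiv:1807.03502.

\bibitem[Kr1]{Kr1} B. Kruglikov, {\it On CR manifolds of CR dimension 1}, arXiv:2603.21441.

\bibitem[Kr2]{Kr2} B. Kruglikov, {\it Prolongation rigidity of sub-free Lie algebras}, arXiv:2603.01643.

\bibitem[Po]{Po} E.~N. Poroshenko, {\it Centralizers in partially commutative Lie algebras}, Algebra and Logic {\bf 51} (2012), 351--371.

\bibitem[Sa]{Sa} M. Sabzevari, {\it On the maximum conjecture}, arXiv:1807.02705.

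\bibitem[SS]{SS} M. Sabzevari and A. Spiro, {\it On the geometric order of totally nondegenerate CR manifolds}, arXiv:1807.03076.

\bibitem[Ta]{Ta} N. Tanaka, {\it On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. {\bf 10} (1970), 1--82.

\bibitem[Wa]{Wa} B. Warhurst, {\it Tanaka prolongation of free Lie algebras}, Geom. Dedicata {\bf 130} (2007), 59--69.

\end{thebibliography}

\end{document}
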